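\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}

\title{Optimal Exponents for Sorting and Selection\\ with Adversarial Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sorting and selection of $n$ numbers when an adaptive adversary decides every comparison between numbers that differ by at most $1$. We determine three basic tradeoffs of this model up to logarithmic factors.

The first two concern rounds. We give randomized algorithms that, in $d$ rounds, sort with error $6$ using $\widetilde O(n^{1+1/d})$ comparisons, and select an item of any given rank with error $4$ using $\widetilde O(n^{1+1/(2^d-1)})$ comparisons. Both exponents are optimal for every fixed $d$ and cannot be lowered by allowing a larger constant error. This answers a question of Trevisan, whose algorithms use $n^{1+O(1/d)}$ comparisons and have errors $2d$ and $202$.

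The third concerns error. For every $k\ge3$, we find a maximum with error $k$ deterministically, using $\widetilde O(n^{1+1/(2^k-1)})$ comparisons. This matches the lower bound of Ajtai, Feldman, Hassidim and Nelson, and closes their polynomial gap for all errors except $k=2$.

The case $k=2$ is the problem of finding a king in a tournament. We do not settle it, but we prove a lower bound of $\Omega(n^{4/3}\log^{1/3}n)$. To our knowledge this is the first improvement on the $\Omega(n^{4/3})$ bound of Shen, Sheng and Wu from 2003.
\end{abstract}

\section{Introduction}

Comparison algorithms save work through transitivity. Having learned that $x>y$ and $y>z$, they need not compare $x$ with $z$. When close values cannot be compared reliably, each such inference loses some accuracy. Ajtai, Feldman, Hassidim and Nelson \cite{AFHN15} introduced a model of this situation, in which a comparison is correct if the two values differ by more than $1$ and is decided by an adversary otherwise. The model has since been applied to density estimation \cite{AFJ18} and private hypothesis selection \cite{GKK20}.

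For deterministic algorithms, accuracy has a polynomial price. Sorting with a fixed error $k$ takes $\Theta(n^{1+1/2^{k-1}})$ comparisons \cite{AFHN15}. For the more basic problem of finding a maximum, the same paper leaves a polynomial gap at every $k\ge2$.

Randomized algorithms reach constant error with nearly linearly many comparisons \cite{AFHN15,AFJ18,Tre23}, and the question becomes how many rounds of interaction they need. Gopi et al.\ \cite{GKK20} answered it for the maximum. Trevisan \cite{Tre23} gave algorithms in few rounds for sorting and general selection, and asked for better upper or lower bounds. In particular, it was open whether constant error is compatible with the number of comparisons that exact sorting needs in $d$ rounds.

\subsection{Results, Techniques, and Discussion}

\begin{definition}
The input consists of $n$ items with unknown real values, fixed in advance. We identify items with their values. A comparison of $x$ and $y$ names a winner, which \emph{beats} the other item. If $|x-y|>1$, the larger item wins. Otherwise an adversary picks the winner, knowing the values and all queries made so far, including those of the current round.
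\end{definition}

\begin{definition}
An ordering is a \emph{$k$-approximate sorting} if $x\le y+k$ whenever $x$ precedes $y$. An item is a \emph{$k$-approximate $i$-selection} if it is within $k$ of the $i$-th smallest value. For $i=n$ we call it a \emph{$k$-approximate maximum}. We call $k$ the error.
\end{definition}

We start with sorting in rounds.

\begin{theorem}\label{thm:sort}
For every $1\le d\le\log n$, there is a randomized algorithm that uses at most $d$ rounds and $O(d^2n^{1+1/d}\log^2n)$ comparisons, and returns a $6$-approximate sorting with probability at least $1-n^{-2}$.
\end{theorem}

On widely spaced values, approximate sorting is exact sorting. For fixed $d$ it therefore needs $\Omega(n^{1+1/d})$ comparisons, even with randomization \cite{AAV86,BMP19}. The previous upper bound \cite{Tre23} was $n^{1+O(1/d)}d$ comparisons with error $2d$, where the hidden constant comes from the AKS sorting network. Theorem~\ref{thm:sort} removes both that constant and the growth of the error.

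\begin{theorem}\label{thm:select}
For every rank $i$ and every $1\le d\le\log_2\log_2n$, there is a randomized algorithm that uses at most $d$ rounds and $O(d\,n^{1+1/(2^d-1)}\log^2n)$ comparisons, and returns a $4$-approximate $i$-selection with probability at least $1-n^{-2}$.
\end{theorem}

For fixed $d$ and any constant error, the maximum already needs $\Omega(n^{1+1/(2^d-1)})$ comparisons \cite{GKK20}. For general ranks, the previous algorithm with constant error \cite{Tre23} has error $202$ and takes $d+O(\log d)$ rounds to reach the exponent $1+O(1/d)$. So the number of rounds sufficient for $n^{1+\eps}$ comparisons drops from $O(1/\eps)$ to $\log_2(1/\eps)+O(1)$.

We next turn to deterministic algorithms.

\begin{theorem}\label{thm:max}
For every integer $k\ge3$, there is a deterministic algorithm that returns a $k$-approximate maximum using $O(n^{1+1/(2^k-1)}\log^4n)$ comparisons and at most $k+2$ rounds.
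\end{theorem}

Every deterministic algorithm with error $k$ needs $\Omega(n^{1+1/(2^k-1)})$ comparisons, in any number of rounds \cite{AFHN15}. The upper bound of that paper has exponent $1+1/(3\cdot2^{k-2}-1)$. For example, the exponent for error $3$ was known to lie between $8/7$ and $6/5$, and we show that it is $8/7$. By the lower bound of \cite{GKK20}, our number of rounds is within two of optimal for this many comparisons. The theorem counts only comparisons, as the algorithm finds some auxiliary objects by exhaustive search.

For $k=2$, the lower bound of \cite{SSW03,AFHN15} is $\Omega(n^{4/3})$. We show that it is not tight.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm that returns a $2$-approximate maximum needs $\Omega(n^{4/3}\log^{1/3}n)$ comparisons.
\end{theorem}

Table~\ref{tab:results} compares the upper bounds with earlier ones.

\begin{table}[ht]
\centering\small
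\begin{tabular}{|l|l|c|c|c|c|}
\hline
Problem & Source & Randomized? & Error & Exponent of $n$ & Rounds\\\hline
Sorting & \cite{Tre23} & No & $2d$ & $1+O(1/d)$ & $d$\\
 & Theorem~\ref{thm:sort} & Yes & $6$ & $1+1/d$ & $d$\\\hline
Selection & \cite{Tre23} & Yes & $202$ & $1+O(1/d)$ & $d+O(\log d)$\\
 & Theorem~\ref{thm:select} & Yes & $4$ & $1+1/(2^d-1)$ & $d$\\\hline
Maximum & \cite{AFHN15} & No & $k\ge2$ & $1+1/(3\cdot2^{k-2}-1)$ & unrestricted\\
 & Theorem~\ref{thm:max} & No & $k\ge3$ & $1+1/(2^k-1)$ & $k+2$\\\hline
\end{tabular}
\caption{Upper bounds for fixed $d$ and $k$. The three new exponents are optimal.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Exact sorting and selection in rounds have a long history. Bollob\'as and Thomason \cite{BT83} and Pippenger \cite{Pip87} compare along the edges of random or expanding graphs and then use transitivity. Alon, Azar and Vishkin \cite{AAV86} obtain the optimal randomized bound for sorting. We use random graphs and random pivots as in this literature. The case distinction between sparse and dense ranges of values comes from earlier work on adversarial comparisons \cite{AFHN15,GKK20,Tre23}.

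A \emph{$k$-king} of a tournament is a vertex that reaches every vertex in at most $k$ steps. A $2$-king is called a \emph{king}, and every tournament has one \cite{Lan53}. For deterministic algorithms, finding a $k$-approximate maximum is equivalent to finding a $k$-king \cite{AFHN15}. Shen, Sheng and Wu \cite{SSW03} proved the bounds $\Omega(n^{4/3})$ and $O(n^{3/2})$ for kings. Biswas et al.\ \cite{BJRS22} showed that the adversary behind this lower bound can be defeated with $O(n^{4/3})$ queries.

Lachish, Reidl and Trehan \cite{LRT22} find a vertex that reaches a $\frac12+\frac2{17}$ fraction of the vertices in two steps, using $\widetilde O(n^{4/3})$ queries. Ismaili Alaoui, Lachish and Mande \cite{ILM26} recently reached every fixed fraction $1-\delta$ with $O_\delta(n^{4/3})$ queries. They use sparse regularity and a theorem of Afek, Gafni and Linial on pairs of tournaments \cite{AGL19}. Theorem~\ref{thm:lower} shows that exact kings are asymptotically harder to find.

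Our Lemma~\ref{lem:near} follows the plan of \cite{LRT22,ILM26}, which is to query a sparse graph and then all pairs in a small set. We need $\delta=\Theta(1/\log n)$, so we give a different analysis whose dependence on $1/\delta$ is polynomial.

\section{Techniques}

\subsection{Sorting and Selection in Rounds}

With exact comparisons, $s$ random pivots split the input into parts of size $\widetilde O(n/s)$. An adaptive adversary can prevent this, for instance by letting the pivots lose all their close comparisons. A random comparison graph resists such manipulation, but its transitive closure relies on long paths, along which errors add up.

We use both tools in every round. Consider a unit interval of values. If it holds many items, then it holds a pivot, which separates the items well below it from those well above it. If it holds few items, we repeatedly remove from the random graph the items with the fewest remaining wins. We prove that only $\widetilde O(n/s)$ other items are removed before everything below the interval is gone. The proof counts edges and follows no paths, so it loses no accuracy in value.

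The algorithm does not know which case applies. It makes the comparisons needed for both, and reconciles the outcomes after the last round. Because this happens only once, the error does not depend on $d$.

\subsection{Deterministic Maximum Selection}

Error $k$ reduces to error $3$ by repeatedly passing to a small dominating set, as in \cite{AFHN15}. One more reduction would lead to the king problem, and this is where the earlier algorithm loses a polynomial factor.

We instead choose a set $U$ that dominates every other item $\Theta(\log n)$ times. By expansion, discarding a $\Theta(1/\log n)$ fraction of $U$ leaves at most about $|U|$ items undominated. So it suffices to find an item that reaches most of $U$ in two steps. The few items left over can be handled separately without increasing the error.

\subsection{The Lower Bound}

The adversary of \cite{SSW03} favors the item with fewer wins. We change its behavior on pairs of items that both have many wins, and decide these comparisons by coin tosses. Most items lose to only $O(\log n)$ such frequent winners. Each candidate for king therefore misses a polynomially large set. These sets are nearly uncorrelated, so the algorithm can concentrate its effort on only a few of them. The adversary makes those few candidates lose from then on.

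\section{Preliminaries}

Logarithms are natural unless a base is given. We assume that $n$ is large, since otherwise we can compare all pairs. No pair is compared twice, and a stored answer is reused when needed. Note that if $x$ beats $y$, then $x\ge y-1$.

\begin{lemma}[\cite{AFHN15}]\label{lem:rr}
Suppose every pair in a set has a winner, and the larger item wins whenever the values differ by more than $\gamma$. Then ordering by number of wins gives a $2\gamma$-approximate sorting.
\end{lemma}
\begin{proof}
If $x>y+2\gamma$, then $x$ wins against $y$ and against every item that $y$ wins against.
\end{proof}

Fix $t=\lceil C\log n\rceil$ for a large absolute constant $C$. Here $n$ is always the size of the original input. A \emph{scale} is an integer $a\ge t$, and we write $p=t/a$. For a graph $G$ and vertex sets $P,Q$, let $e(P,Q)$ be the number of adjacent ordered pairs in $P\times Q$.

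\begin{definition}
A graph is \emph{$a$-mixing} if all vertex sets $P,Q$ satisfy
\begin{equation}\label{eq:mix}
\bigl|e(P,Q)-p|P||Q|\bigr|\le0.01\,p|P||Q|+t\max(|P|,|Q|).
\end{equation}
\end{definition}

This property passes to induced subgraphs. It implies that a graph on $m$ vertices has $O(tm^2/a+tm)$ edges, and that
\begin{equation}\label{eq:dense}
e(P,Q)\ge0.98\,p|P||Q|\qquad\text{whenever }|P|,|Q|\ge100a.
\end{equation}

\begin{definition}
A \emph{cut} of a set $X$ is its partition $(L,M,H)$ into the items below, inside and above some half-open interval of length $1$. At scale $a$, the cut is \emph{sparse} if $|M|\le a$ and \emph{dense} otherwise.
\end{definition}

An item of $L$ never beats an item of $H$, since their values differ by more than $1$.

A \emph{probe} of a set $X$ of $m$ items at scale $a$ takes one round. It draws a graph $G$ on $X$, including each edge independently with probability $p$, and draws $\lceil pm\rceil$ \emph{pivots} independently and uniformly from $X$. It compares the ends of every edge of $G$, and compares every pivot with all of $X$. The probe is \emph{good} if the following hold.
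\begin{enumerate}
\item The graph $G$ is $a$-mixing.
\item For every sparse cut, each item has at most $2t$ neighbors in $M$.
\item For every dense cut, $M$ contains a pivot.
\end{enumerate}
If $G$ has more edges than \eqref{eq:mix} allows, we abort. So a probe makes $O(tm^2/a+tm)$ comparisons.

\begin{lemma}\label{lem:probe}
Conditioned on all earlier rounds, a probe is good with probability at least $1-n^{-8}$. In particular, $a$-mixing graphs exist on every set of at most $n$ items.
\end{lemma}
\begin{proof}
The set $X$ and its at most $(m+1)^2$ cuts are fixed before the probe is drawn.

Fix $P,Q$ with $j=\max(|P|,|Q|)\ge1$. Then $e(P,Q)$ is a sum of independent variables in $[0,2]$, and its mean $\mu$ lies between $p|P||Q|-j$ and $p|P||Q|$. Let $x=0.01\mu+(t-1)j$. By Bernstein's inequality, the probability of a deviation of at least $x$ is at most
\[
2\exp\bigl(-x^2/(4\mu+2x)\bigr)\le2\exp(-x/402)\le n^{-20j}.
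\]
There are at most $(n+1)^{2j}$ such pairs $P,Q$, so the first condition fails with probability at most $n^{-10}$.

For a sparse cut, a given item has more than $2t$ neighbors in $M$ with probability at most $e^{-t/3}$. For a dense cut, the pivots miss $M$ with probability at most $(1-a/m)^{pm}\le e^{-t}$. A union bound finishes the proof.
\end{proof}

\section{Locating Sparse Cuts in One Round}

Suppose the edges of a graph $G$ on $X$ have been compared. \emph{Upward peeling} at scale $a$ lists $X$ as follows. For each remaining item, count its wins along edges of $G$ against other remaining items. Remove a \emph{batch} consisting of the $200a$ items with the lowest counts, or of all items if fewer remain. Append the batch to the list and repeat. Ties, and the order within a batch, are arbitrary. \emph{Downward peeling} counts losses instead of wins. Neither procedure makes new comparisons.

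\begin{lemma}\label{lem:peel}
There is an absolute constant $C_1\ge1$ such that the following holds with $\Delta=\lceil C_1a\log n\rceil$. After a good probe of $X$ at scale $a$, let $(L,M,H)$ be any sparse cut. Upward peeling lists at most $\Delta$ items outside $L$ before the last item of $L$. Downward peeling lists at most $\Delta$ items outside $H$ before the last item of $H$. The same holds when the graph and the cut are restricted to any subset of $X$.
\end{lemma}
\begin{proof}
We use only \eqref{eq:mix}, the bound $|M|\le a$, and the bound $2t$ on neighbors in $M$. All three pass to subsets. By symmetry it suffices to treat upward peeling.

Let $L_j$ be the part of $L$ that remains before batch $j$, and let $\ell_j=|L_j|$. We must show that the batches with $\ell_j>0$ contain $O(a\log n)$ items of $H$. Call such a batch \emph{fast} if $\ell_{j+1}\le0.95\ell_j$ and \emph{slow} otherwise. There are $O(\log n)$ fast batches, each with at most $200a$ items.

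Consider a slow batch $j$, and let $c_j$ be the largest count in it. The batch has exactly $200a$ items. Every edge inside it is a win for one of them, so \eqref{eq:dense} gives
\[
c_j\ge0.49\,p\cdot200a=98t.
\]
Each item of $L_{j+1}$ has count at least $c_j$, and all the wins counted are against $L_j\cup M$. Hence
\[
0.95\,\ell_jc_j\le\tfrac12e(L_j,L_j)+2t\ell_j\le0.505\,p\ell_j^2+2.5\,t\ell_j.
\]
Since $2.5t\le0.026c_j$, we obtain $c_j\le0.55\,p\ell_j$. Together with $c_j\ge98t$, this also gives $\ell_j\ge100a$.

Group the slow batches by $\lfloor\log_{3/2}\ell_j\rfloor$. There are $O(\log n)$ groups. Fix one, and let $j$ be its last batch. Suppose $x\in H$ is removed in batch $i$ of this group. It beats all its neighbors in $L_j\subseteq L_i$, so the number of these neighbors is at most
\[
c_i\le0.55\,p\ell_i\le0.825\,p\ell_j.
\]
By \eqref{eq:dense}, fewer than $100a$ items have so few neighbors in $L_j$. Summing over the groups proves the lemma.
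\end{proof}

\section{A Sorting Algorithm in Rounds}

Peeling can list a few large items far too early. We first show how to copy them into the subproblems where they are needed, and then prove Theorem~\ref{thm:sort}.

\subsection{Forming Buckets}

Probe a set $X$ of $m$ items at scale $a$. Let $\sigma(x)$ be the position of $x$ in the upward list, and let $\sigma'(x)$ be its position in the reversed downward list. For $1\le q\le m$, define
\[
E_q=\{x:\sigma(x)\le q\text{ and }\sigma'(x)>q-2\Delta\}.
\]
Call $q$ \emph{narrow} if $|E_q|\le4\Delta$.

Given an integer $W$, split the upward list into consecutive blocks of $W$ items, with the last possibly shorter. Each block gives one \emph{bucket}. If the block starts at position $q_0$, let $q$ be the first narrow position with $q\ge q_0$. The bucket consists of the block and the items $x\in E_q$ with $\sigma(x)<q_0$. If no such $q$ exists, the bucket is the block alone.

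Each bucket has at most $W+4\Delta$ items. The first has no added items, so the bucket sizes sum to at most $(1+4\Delta/W)m$.

\begin{lemma}\label{lem:bucket}
Suppose the probe is good and $(L,M,H)$ is a sparse cut. If $x\in H$, $y\in L$ and $\sigma(x)<\sigma(y)$, then some bucket contains both $x$ and $y$.
\end{lemma}
\begin{proof}
Let $q^*$ be the position of the last item of $L$ in the upward list. By Lemma~\ref{lem:peel}, we have $|L|\le q^*\le|L|+\Delta$, and every $z\in H$ satisfies
\begin{equation}\label{eq:high}
\sigma'(z)>|L|-\Delta\ge q^*-2\Delta.
\end{equation}
At most $|H|+|M|+2\Delta$ items have $\sigma'>q^*-2\Delta$, and they include all of $H$. So $E_{q^*}$ has at most $|M|+2\Delta\le3\Delta$ items of $L$. By Lemma~\ref{lem:peel}, it has at most $\Delta$ other items. Thus $q^*$ is narrow.

Let the block of $y$ start at $q_0$. Since $q_0\le q^*$, the narrow position $q$ chosen for this block exists and is at most $q^*$. If $x$ is not in the block, then $\sigma(x)<q_0\le q$, and \eqref{eq:high} gives $x\in E_q$. In both cases $x$ is in the bucket of this block.
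\end{proof}

\subsection{The Recursion}

Let $m_j=n^{1-j/d}$. The input is the only instance of depth $0$. In round $j+1$ we process all instances of depth $j$ in parallel, with
\[
a=\left\lfloor\frac{m_{j+1}}{16C_1d\log n}\right\rfloor,\qquad W=\lfloor m_{j+1}/2\rfloor.
\]
If $j=d-1$ or $a<t$, we compare all pairs within each instance and stop. Otherwise we probe each instance at scale $a$, and its buckets become instances of depth $j+1$.

After the last round, each instance gives a \emph{verdict} on each of its pairs, naming one item as the larger. It uses the first of the following rules that applies.
\begin{enumerate}
\item If all pairs in the instance were compared, name the winner.
\item If some pivot loses to one item and beats the other, take the first such pivot and name the item that beats it.
\item If some bucket contains both items, use the verdict of the first such bucket.
\item Name the item that comes later in the upward list.
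\end{enumerate}
The algorithm orders the input by the number of verdicts won in the instance of depth $0$.

\begin{lemma}\label{lem:verdict}
If all probes are good and $x>y+3$, then every instance containing $x$ and $y$ names $x$.
\end{lemma}
\begin{proof}
We use induction from the deepest instances upward. Rule 1 is correct. Rule 2 is correct because, if $y$ beat a pivot that beat $x$, we would have $y\ge x-2$. Rule 3 is correct by induction.

Suppose rule 4 is used, and consider the cut given by $(y+1,y+2]$. A pivot in this interval would beat $y$ and lose to $x$. Since rule 2 did not apply, the cut is sparse. Since rule 3 did not apply, Lemma~\ref{lem:bucket} shows that $x$ comes after $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Whenever we probe at depth $j$, we have $\Delta\le m_{j+1}/(8d)$ and $W\ge m_{j+1}/4$. Therefore $W+4\Delta\le m_{j+1}$ and $4\Delta/W\le2/d$. By induction, each instance of depth $j$ has at most $m_j$ items, and their sizes sum to at most $(1+2/d)^dn\le e^2n$.

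A probe at depth $j$ costs $O(tm_j/a+t)=O(d\,n^{1/d}\log^2n)$ comparisons per item. When we compare all pairs, $m_j$ itself is $O(d\,n^{1/d}\log^2n)$. Summing over at most $d$ depths gives the stated cost.

There are at most $e^2dn$ probes, so by Lemma~\ref{lem:probe} they are all good with probability at least $1-n^{-2}$. In that case Lemmas~\ref{lem:verdict} and~\ref{lem:rr} show that the output has error at most $6$.
\end{proof}

\section{A Selection Algorithm in Rounds}

We now prove Theorem~\ref{thm:select}. An instance is a set $X$ with a target rank $1\le i\le|X|$. We write $\bar\imath=|X|+1-i$ for the target rank counted from the top.

\subsection{Trimming}

After probing $X$ at scale $a$, we \emph{trim} the instance in two steps.
\begin{enumerate}
\item Peel downward and discard all but the first $\bar\imath+\Delta+a$ items. Keep $\bar\imath$ fixed, so that $i$ falls by the number discarded.
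\item Peel the remaining set upward and discard all but the first $i+\Delta+a$ items. Keep $i$ fixed, so that $\bar\imath$ falls by the number discarded.
\end{enumerate}
After the first step $i\le\Delta+a+1$. So the trimmed instance has at most $2(\Delta+a)+1\le C_2a\log n$ items, for an absolute constant $C_2$.

\begin{lemma}\label{lem:trim}
Suppose the probe is good, $(L,M,H)$ is a sparse cut, and $0\le g\le a$. If the instance has at least $\bar\imath+g$ items of $H$, then so does the trimmed instance, with its new value of $\bar\imath$. The same holds for $L$ and $i$.
\end{lemma}
\begin{proof}
If the first step discards an item of $H$, then by Lemma~\ref{lem:peel} at most $\Delta$ of the items it keeps lie outside $H$. It then keeps at least $\bar\imath+a$ items of $H$. So the first step preserves the inequality. The second step lowers $\bar\imath$ by one for each item it discards, so it also preserves the inequality. For $L$, exchange the roles of the two steps.
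\end{proof}

\subsection{Combining the Rounds}

Let $B_0=n^{1+1/(2^d-1)}$ and $B=2C_2tB_0\log n$. Let $(X_1,i_1)$ be the input. While $|X_j|^2>B$, use round $j$ to probe $X_j$ at scale $a_j=\lceil t|X_j|^2/B\rceil$, and trim to obtain $(X_{j+1},i_{j+1})$. Let $J$ be the index at which this stops.

For each $j<J$, draw $s=\lceil C_3\log^3n\rceil$ independent uniform samples from $X_{j+1}$, where $C_3$ is a large constant. The \emph{candidates} are these samples, all the pivots, and the items of $X_J$. In round $J$, compare all pairs of candidates not yet compared. Let $\prec$ order the candidates by their number of wins against candidates, with ties broken arbitrarily. Add symbols $-\infty$ and $+\infty$ at its two ends.

For each $j<J$, we define two pairs of bounds in this order.
\begin{itemize}
\item Let $\ell_j$ be the last pivot of round $j$ with fewer than $i_j$ wins in $X_j$. Let $h_j$ be the first pivot of round $j$ with fewer than $\bar\imath_j$ losses in $X_j$.
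\item Among the samples from $X_{j+1}$, counted with multiplicity, let $\ell'_j$ be the $r_j$-th from the bottom and let $h'_j$ be the $\bar r_j$-th from the top, where
\[
r_j=\left\lceil\frac{s(i_{j+1}-a_j/2)}{|X_{j+1}|}\right\rceil,\qquad
\bar r_j=\left\lceil\frac{s(\bar\imath_{j+1}-a_j/2)}{|X_{j+1}|}\right\rceil.
\]
\end{itemize}
If no such pivot exists, or the sample index is not positive, we use $-\infty$ for $\ell_j$ or $\ell'_j$ and $+\infty$ for $h_j$ or $h'_j$.

Start with $z$ equal to the $i_J$-th item of $X_J$ under $\prec$. For $j=J-1,\ldots,1$, perform \emph{stage $j$}:
\[
z\gets\med(\ell'_j,z,h'_j),\qquad\text{then}\qquad z\gets\med(\ell_j,z,h_j).
\]
The medians are taken under $\prec$ and need no comparisons. Return $z$.

\begin{lemma}\label{lem:selcost}
The algorithm uses at most $d$ rounds and $O(dB)$ comparisons.
\end{lemma}
\begin{proof}
We have $|X_{j+1}|\le C_2a_j\log n\le|X_j|^2/B_0$ and $n=B_0^{1-2^{-d}}$. By induction, $|X_j|\le B_0^{1-2^{j-1-d}}$. For $j=d$ this bound is $\sqrt{B_0}$, so $J\le d$.

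Each probe costs $O(B)$ and has $O(\sqrt B)$ pivots. Since the sets $X_j$ are nested, each pivot has already been compared with all other pivots and with $X_J$. The last round thus involves only pairs within $X_J$ and pairs containing a sample. There are $O(B+ds(d\sqrt B+ds))=O(B)$ of them.
\end{proof}

\begin{lemma}\label{lem:selerr}
With probability at least $1-n^{-2}$, the output is within $4$ of the target value $v$.
\end{lemma}
\begin{proof}
Recall that $|X_{j+1}|\le C_2a_j\log n$. By Lemma~\ref{lem:probe} and Hoeffding's inequality, the following holds with the stated probability. All probes are good, and for each $j$ and each half-line of values, the fraction of samples in it differs from the fraction of $X_{j+1}$ in it by less than $a_j/(4|X_{j+1}|)$. We assume this and show that the output is at least $v-4$. The upper bound is symmetric.

Call a candidate \emph{safe} if it equals or follows, under $\prec$, a candidate of value at least $v-2$. We also count $+\infty$ as safe. A safe candidate has value at least $v-4$ by Lemma~\ref{lem:rr}. A median is safe whenever two of its three arguments are safe. Call an instance \emph{valid} if it has at least $\bar\imath$ items of value at least $v$, or equivalently fewer than $i$ items below $v$. The input is valid. We need three observations.

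\begin{enumerate}
\item[(a)] If $X_j$ is valid, then $h_j$ is safe. Indeed, a pivot with fewer than $\bar\imath_j$ losses either has value at least $v$ or beats such an item.
\item[(b)] If $X_{j+1}$ has at least $\bar\imath_{j+1}$ items of value at least $v-1$, then $h'_j$ is safe. Indeed, at least $\bar r_j$ samples have value at least $v-1$.
\item[(c)] If $X_{j+1}$ has at least $\bar\imath_{j+1}+a_j$ items of value at least $v-1$, then $\ell'_j$ is safe. Indeed, fewer than $i_{j+1}-a_j$ items are below $v-1$. So $r_j\ge1$, and fewer than $r_j$ samples are below $v-1$.
\end{enumerate}

Let $j<J$ be the first round in which one of the cuts given by $[v-1,v)$ and $[v-2,v-1)$ is dense. If there is none, let $j=J$. By Lemma~\ref{lem:trim} with $g=0$, the instances $X_1,\ldots,X_j$ are valid. There are three cases.

If $j=J$, then one of the first $i_J$ items of $X_J$ has value at least $v$. So the initial $z$ is safe.

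Suppose the cut given by $[v-2,v-1)$ is dense in round $j$. Then this interval contains a pivot. That pivot beats only items below $v$, so it has fewer than $i_j$ wins, and $\ell_j$ is safe. By (a), $z$ is safe after stage $j$.

Otherwise that cut is sparse, and $[v-1,v)$ holds more than $a_j$ items of $X_j$. Then $X_j$ has at least $\bar\imath_j+a_j$ items of value at least $v-1$. Lemma~\ref{lem:trim} with $g=a_j$ gives the hypotheses of (b) and (c). So the first median of stage $j$ is safe, and by (a) so is the second.

In each remaining stage $j'<j$, both $h_{j'}$ and $h'_{j'}$ are safe by (a) and (b). Hence $z$ stays safe until it is returned.
\end{proof}

Lemmas~\ref{lem:selcost} and~\ref{lem:selerr} prove Theorem~\ref{thm:select}.

\section{A Deterministic Maximum Selection Algorithm}

In this section we prove Theorem~\ref{thm:max}. We use fixed mixing graphs, which exist by Lemma~\ref{lem:probe}. A set $A$ \emph{covers} an item if it contains the item or some member of $A$ beats it. We say \emph{$G$-covers} when only wins along edges of $G$ count.

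\begin{lemma}\label{lem:cover}
Suppose the edges of an $a$-mixing graph $G$ have been compared. Then every vertex set $Y$ is $G$-covered by a subset of $Y$ of size at most $101a$.
\end{lemma}
\begin{proof}
While at least $100a$ items of $Y$ are uncovered, \eqref{eq:dense} shows that one of them beats a $0.49p$ fraction of them. Add it to the cover. This happens at most $1+\log n/(0.49p)\le a$ times. Then add all items that remain uncovered.
\end{proof}

\subsection{Reaching Most Items in Two Steps}

For a vertex $v$ of a tournament, let $N[v]$ consist of $v$ and the vertices it beats. The next lemma plays the role that the theorem of \cite{AGL19} plays in \cite{ILM26}.

\begin{lemma}\label{lem:cross}
Consider a tournament on a set $S$. For each $v\in S$, let $R_v\subseteq S$ have size at least $\max(2,\gamma|S|)$. Put $c(v,w)=|R_v\cap N[w]|/|R_v|$. Then there are $v,w\in S$, possibly equal, with $\min(c(v,w),c(w,v))\ge\gamma/64$.
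\end{lemma}
\begin{proof}
Let $\eps$ be the largest value of this minimum, and put $f(v,w)=c(v,w)(1-c(v,w))$. Let $\pi$ be a stationary distribution of the Markov chain that moves from $v$ to a uniform element of $R_v$. Draw $v$ and $w$ independently from $\pi$. We bound $\mathbb E f(v,w)$ from both sides.

A uniform $u\in R_v$ has law $\pi$ and is independent of $w$. Hence $\mathbb E c(v,w)=\Pr[u\in N[w]]\ge1/2$. Since $c+c(1-c)\le\min(1,2c)$, every pair satisfies
\[
c(v,w)+f(v,w)+c(w,v)+f(w,v)\le1+2\eps.
\]
Taking expectations gives $\mathbb E f(v,w)\le\eps$.

For the other direction, fix $v$ and let $r=|R_v|$. Let $d_w$ be the number of wins of $w$ within $R_v$. Every three vertices contain a directed path of length two, so
\[
\frac1r\sum_{w\in R_v}f(v,w)=\frac1{r^3}\sum_{w\in R_v}(d_w+1)(r-1-d_w)
\ge\frac1{r^3}\left(\binom r3+\binom r2\right)\ge\frac18.
\]
Average this over $v\sim\pi$. The uniform $w\in R_v$ then has law $\pi$. The vertices with $\pi(w)<1/(4|S|)$ have total mass at most $1/4$, and $f\le1/4$, so they contribute at most $1/16$. Every other vertex has $\pi(w)\ge\gamma/(4|R_v|)$ for all $v$. Therefore, for independent $v$ and $w$,
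\[
\mathbb E f(v,w)\ge\frac\gamma4\left(\frac18-\frac1{16}\right)=\frac\gamma{64}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:near}
Let $U$ be a nonempty set of $m\le n$ items, let $a$ be a scale, and let $0<\delta<1$. Put $s=\lceil C_4a\delta^{-2}\log n\rceil$ for a large constant $C_4$. Using two rounds and $O(tm^2/a+tm+s^2)$ comparisons, we can deterministically find $v\in U$ and $A\subseteq U$ such that $|A|\le s$, the item $v$ beats every member of $A\setminus\{v\}$, and $A$ covers all but at most $\delta m$ items of $U$.
\end{lemma}
\begin{proof}
If $s\ge m$, compare all pairs, let $v$ be a king, and take $A=N[v]$. Assume $s<m$.

In the first round, compare the edges of an $a$-mixing graph $G$ on $U$. Let $R(A)$ be the set of items that $A$ does not $G$-cover. Put $\eps=\delta/128$ and $b=1+\lceil4\log n/(\eps p)\rceil=O(a/\delta)$. Choose $S\subseteq U$ of size $s$ such that, for all $A\subseteq U$,
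\begin{equation}\label{eq:sample}
|A|\le b\ \text{ and }\ |R(A)|\ge\delta m\quad\Longrightarrow\quad|R(A)\cap S|\ge\delta s/2.
\end{equation}
Such a set exists by the usual Occam argument \cite{BEHW87}: a random $S$ fails for a given $A$ with probability at most $e^{-\delta s/8}$, and there are at most $(n+1)^b$ sets $A$.

In the second round, compare all pairs in $S$. Below, $N[v]$ refers to this tournament. For each $v\in S$, start with $A_v=\emptyset$ and write $R_v=R(A_v)\cap S$. While $R_v$ is nonempty and some member of $N[v]$ beats at least $\eps p|R_v|/4$ items of $R_v$ along edges of $G$, add that member to $A_v$. Each addition multiplies $|R_v|$ by at most $1-\eps p/4$, so $|A_v|\le b$. By \eqref{eq:sample}, it suffices to show that some $v$ ends with $|R_v|<\delta s/2$.

Suppose none does. Lemma~\ref{lem:cross}, with $\gamma=\delta/2$, gives $v$ and $w$ such that
\[
P=R_v\cap N[w]\quad\text{and}\quad Q=R_w\cap N[v]
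\]
satisfy $|P|\ge\eps|R_v|$ and $|Q|\ge\eps|R_w|$. Both sizes are at least $\eps\delta s/2\ge100a$. The process for $w$ has stopped, so each item of $P$ beats fewer than $\eps p|R_w|/4\le p|Q|/4$ items of $Q$ along edges of $G$. Likewise, each item of $Q$ beats fewer than $p|P|/4$ items of $P$ along edges of $G$. Every edge has a winner, so $e(P,Q)<p|P||Q|/2$. This contradicts \eqref{eq:dense}.
\end{proof}

\subsection{Reaching All Items in Three Steps}

\begin{lemma}\label{lem:three}
Let $\beta\ge n^{1/8}$, and let $X$ be a nonempty set of at most $\beta^7$ input items. We can deterministically find a $3$-approximate maximum of $X$ using five rounds and $O(\beta^8\log^4n)$ comparisons.
\end{lemma}
\begin{proof}
Put $a_1=\lceil\beta^6\rceil$, $a_2=\lceil\beta^4/t\rceil$ and $h=103t$.

\emph{Round 1.} Compare the edges of an $a_1$-mixing graph $G$ on $X$. Apply Lemma~\ref{lem:cover} to $X$, remove the cover, and repeat on what remains, $h$ times in all. Let $U$ be the union of these disjoint covers. Then $|U|\le101ha_1$, and each item outside $U$ loses to at least $h$ members of $U$ along edges of $G$.

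\emph{Rounds 2 and 3.} Apply Lemma~\ref{lem:near} to $U$, with scale $a_2$ and $\delta=1/(2h)$, to obtain $v$ and $A$. Let $W$ be the part of $U$ that $A$ does not cover, so $|W|\le100a_1$. Let $R$ be the set of items outside $U$ that are not $G$-covered by $U\setminus W$. Each of them has at least $h$ neighbors in $W$. If $|R|>100a_1$, then \eqref{eq:mix} would give
\[
103t|R|\le e(R,W)\le1.01\frac t{a_1}|R||W|+t|R|\le102t|R|.
\]
Hence $|R|\le100a_1$.

\emph{Round 4.} Compare the edges of an $a_2$-mixing graph on $W\cup R$. Lemma~\ref{lem:cover} gives a set $Q$ of size at most $101a_2$ that covers $W\cup R$.

\emph{Round 5.} Compare all pairs in $A\cup Q$. Let $Y$ consist of the items of $Q\setminus A$ that beat every member of $A$. If $Y$ is empty, return $z=v$. Otherwise return a king $z$ of the tournament on $Y$.

In both cases, $z$ reaches all of $A$ in at most one step. Each item of $Q$ is covered by $A$ or lies in $Y$, so $z$ reaches $Q$ in at most two steps. It also reaches $U\setminus W$ in at most two steps. Finally, $Q\cup(U\setminus W)$ covers $X$. So $z$ reaches every item in at most three steps, and is a $3$-approximate maximum.

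Round 1 costs $O(t\beta^8)$ and round 4 costs $O(t^2\beta^8)$. In Lemma~\ref{lem:near} we have $m=O(t\beta^6)$ and $s=O(t^2\beta^4)$. So rounds 2, 3 and 5 cost $O(t^4\beta^8)$.
\end{proof}

\subsection{General Error}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We may assume $k\le\lceil\log_2\log_2n\rceil$, since at that value the claimed cost is already $O(n\log^4n)$. Let $B=n^{1+1/(2^k-1)}$ and $n_j=B^{1-2^{j-k}}$. Then $n_0=n$ and $n_{j-1}^2/n_j=B$.

In round $j=1,\ldots,k-3$, apply Lemma~\ref{lem:cover} at scale $\lfloor n_j/101\rfloor$ to replace the current set by a cover of size at most $n_j$. Each such round costs $O(tB)$ comparisons and lowers the maximum value by at most $1$. At most $B^{7/8}$ items remain. Lemma~\ref{lem:three} with $\beta=B^{1/8}$ adds an error of $3$, five rounds, and $O(B\log^4n)$ comparisons.
\end{proof}

\section{A Lower Bound for Error Two}

We prove Theorem~\ref{thm:lower}. Set
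\[
r=\left\lfloor\tfrac1{20}\log_2n\right\rfloor,\qquad
D=\left\lfloor\tfrac14(nr)^{1/3}\right\rfloor,\qquad
\tau=\left\lfloor\frac n{20D}\right\rfloor,
\]
and fix a deterministic algorithm that makes at most $nD/10$ comparisons. Draw an arc from the winner to the loser of each comparison.

We will choose answers so that the output $v$ fails to reach some item in two steps. This suffices. The values $\min(3,\operatorname{dist}(v,x))$ are consistent with all the answers, and under them $v$ has error $3$. Since the algorithm is deterministic, these values could have been fixed in advance.

\subsection{The Adversary}

An item is \emph{heavy} once it has $\tau$ wins. At most $nD/(10\tau)\le3D^2$ items become heavy. Unless both items in a comparison are heavy, the one with fewer wins is declared the winner, with ties broken arbitrarily. Consequently, for every $j\le\tau$,
\begin{equation}\label{eq:low}
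\text{an item with at least $j$ wins goes on to beat only items that already have at least $j$ wins.}
\end{equation}

Let $E(x)$ be the set of the first $D$ items beaten by $x$, or all of them if there are fewer so far. When $x$ becomes heavy, let $E'(x)$ consist of the members of $E(x)$ that lie in $E(y)$ for fewer than $r$ earlier heavy items $y$. An item is \emph{spoiled} once it has $D$ wins or lies in $E(x)$ for $r$ heavy items $x$. The number of spoiled items is always at most
\[
n/10+3D^3/r\le n/5.
\]

When $v$ becomes heavy, we declare it \emph{active} and give it a weight function $Z_v$ on the items. Initially, $Z_v(u)=0$ if $u\in E(x)$ for one of the $\tau$ items $x$ that $v$ has beaten, and $Z_v(u)=1$ otherwise. The total weight starts between $0.95n$ and $n$.

A comparison between two active items is decided by a fair coin. If $v$ beats $w$ in this way, we set $Z_v$ to zero on $E'(w)$ and double $Z_w$ on $E'(v)$. Each item lies in at most $r$ sets $E'(x)$, so no weight ever exceeds $2^r$.

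After each comparison, an active item $v$ \emph{retires} if $Z_v$ gives the spoiled items total weight more than $n/2$. It is then no longer active, and $Z_v$ never changes again. Active items beat retired items. Comparisons between two retired items are answered arbitrarily.

\subsection{Analysis}

\begin{lemma}\label{lem:coins}
For some outcome of the coins, every heavy $v$ has $\sum_uZ_v(u)\ge0.9n$ at all times, and at most $7\cdot4^r$ items retire.
\end{lemma}
\begin{proof}
For distinct heavy $v,w$, put $S_v=\sum_uZ_v(u)$ and $S_{vw}=\sum_uZ_v(u)Z_w(u)$. Each sum is affected by at most $6D^2$ coins, and each coin changes it by at most $2D4^r$. Given the past, each change has mean zero, except possibly the single change in $S_{vw}$ caused by comparing $v$ with $w$.

We have $D^2(D4^r)^2\le n^{4/3+1/5+o(1)}$. By Azuma's inequality and a union bound, with positive probability every sum stays within $n^{0.9}$ of its initial value. Fix such an outcome. Then $0.9n\le S_v\le n+n^{0.9}$. If $w$ becomes heavy after $v$, the initial value of $S_{vw}$ is at most the current $S_v$. So $S_{vw}\le1.1n$ at all times.

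Suppose $j$ items have retired by the end, and let $Z$ be the sum of their weight functions. Spoiled items stay spoiled, so $Z$ gives them weight at least $jn/2$. By the Cauchy--Schwarz inequality,
\[
\frac{j^2n^2}4\le\frac n5\sum_uZ(u)^2\le\frac n5\left(1.1j^2n+j4^rn\right).
\]
This gives $j\le7\cdot4^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the coins as in Lemma~\ref{lem:coins}, and let $v$ be the output.

Suppose first that $v$ is not heavy. At least $0.9n$ items end with fewer than $D$ wins. By \eqref{eq:low}, each item beats at most $D$ of them. So $v$ reaches at most $1+D+\tau D<0.9n$ of them in two steps, and we are done.

Now suppose $v$ is heavy. Let $T$ be the time at which it retires, or the end of the run if it never does. One comparison spoils at most $D+1$ items and changes at most $D$ entries of $Z_v$. So at time $T$, the spoiled items have $Z_v$-weight at most $n/2+(2D+1)2^r$. The unspoiled items then have weight at least $n/4$, and at least $n2^{-r}/4$ of them have positive weight.

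Put $D'=2^rD\le\tau$. At most $n2^{-r}/10$ items ever have $D'$ wins. Hence there is a set $Y$ with
\[
|Y|\ge n2^{-r}/10\ge n^{0.95}/10
\]
whose items are unspoiled at time $T$, have positive $Z_v$-weight at that time, and end with fewer than $D'$ wins. Note that $v\notin Y$. By \eqref{eq:low}, each item beats at most $D'$ members of $Y$.

Consider an item $x$ beaten by $v$ that never retires and is not among the first $D'$ items beaten by $v$. We claim that $x$ beats no $u\in Y$. Suppose it does. The item $v$ beat $x$ by time $T$, since after retiring it beats only retired items. By \eqref{eq:low}, $x$ already had $D'$ wins when it lost to $v$, so its win over $u$ came earlier. At that earlier time $u$ was unspoiled, so \eqref{eq:low} gives $u\in E(x)$. If $x$ is among the first $\tau$ items beaten by $v$, then $Z_v(u)$ was zero from the start. Otherwise $v$ beat $x$ by a coin toss. Since $u$ was still unspoiled, $u\in E'(x)$, and the toss set $Z_v(u)$ to zero. Both cases contradict $u\in Y$.

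It follows that the number of items of $Y$ that $v$ reaches in two steps is at most
\[
(1+D'+7\cdot4^r)D'\le n^{2/3+1/10+o(1)}<|Y|.
\]
So $nD/10=\Omega(n^{4/3}\log^{1/3}n)$ comparisons do not suffice.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item[--] Can a king be found deterministically with $n^{4/3+o(1)}$ comparisons? This is the one integer error for which the exponent of maximum selection remains undetermined.
\item[--] What are the smallest errors for which the exponents of Theorems~\ref{thm:sort} and~\ref{thm:select} can be attained?
\item[--] Is a logarithmic factor necessary in Theorem~\ref{thm:max}, as it is for $k=2$?
\item[--] For deterministic sorting, what is the joint tradeoff between error, rounds and comparisons?
\end{itemize}

\end{document}
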